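\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\z}{\zeta}
\newcommand{\Ah}{\hat A}

\title{A short analysis of the greedy 2-matching algorithm\\ on a random cubic graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bal, Bennett, Bohman and Frieze proved that, with high probability, the algorithm \textsc{2greedy} finds a 2-matching with $\tilde\Theta(n^{1/5})$ components in a random cubic graph on $n$ vertices. We give a short proof that also removes the logarithmic factors: for any $\omega\to\infty$, with high probability the number of components lies between $n^{1/5}/\omega$ and $\omega n^{1/5}$. Both bounds come from the exact one-step change of a single quadratic function of the state of the algorithm.
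\end{abstract}

\section{Introduction}

In this paper we revisit the algorithm \textsc{2greedy}, which builds a \emph{2-matching} of a graph, that is, a spanning union $U$ of disjoint paths and cycles. Its aim is to keep the number $\kappa(U)$ of components small. The algorithm is modeled on the matching heuristic of Karp and Sipser \cite{KS}. Frieze \cite{F} introduced it as a first step towards finding Hamilton cycles in sparse random graphs of minimum degree three. Anastos and Frieze \cite{AF} extended that analysis to sparser graphs, and Anastos \cite{A} generalized the algorithm to $k$-matchings.

The exponent $1/5$ is familiar from ordinary matchings. Frieze, Radcliffe and Suen \cite{FRS} showed that the expected number of vertices missed by the minimum degree greedy algorithm on a random cubic graph is $\Omega(n^{1/5})$ and $O(n^{1/5}\log n)$; see also Aronson, Frieze and Pittel \cite{AFP}. Bal, Bennett, Bohman and Frieze \cite{BBBF} proved that \textsc{2greedy} on a random cubic graph gives $\kappa(U)=\tilde\Theta(n^{1/5})$ with high probability (w.h.p.). The explicit bounds in the arXiv version of their paper are $\Omega(n^{1/5}\log^{-4}n)$ and $O(n^{1/5}\log^{9/5}n)$. We prove their theorem in the following sharper form.

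\begin{theorem}\label{thm:main}
Let $\omega=\omega(n)\to\infty$. W.h.p.\ the output $U$ of \textsc{2greedy} on a random cubic graph with $n$ vertices satisfies
\[ n^{1/5}/\omega\le\kappa(U)\le\omega\, n^{1/5}. \]
\end{theorem}

The proof in \cite{BBBF}, which is the only earlier one we know of, uses the differential equations method. It tracks the process almost to its end by means of critical intervals and a random correction term, estimates the excursions of a variable $\z$, and obtains the lower bound from a martingale central limit theorem. We do not track the process. We observe instead that $R=Y+\z^2$, where $Y$ counts untouched vertices, is a supermartingale with an explicit drift. After that we need only optional stopping, Markov's inequality and the maximal inequality $\P[\sup_iX(i)\ge\lambda]\le X(0)/\lambda$ for nonnegative supermartingales.

We take from \cite{BBBF} the variables $\z$ and $A$, the idea of counting paths through deleted edges, and the picture of $\z$ as a reflected random walk. The first supermartingale in Lemma~\ref{lem:T} is a discrete form of the conserved quantity of their differential equation. The second expresses the standard decay of untouched vertices in the configuration model (compare \cite{JL}). Studying a reflected walk through its square is a classical device of queueing theory \cite{K}. No result from these papers is assumed.

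Section~2 describes the algorithm and Section~3 the variables. Their expected changes are computed in Section~4. Section~5 gives crude bounds on the size of the unexposed graph. The two halves of Theorem~\ref{thm:main} are proved in Sections~6 and~7.

\section{The Algorithm}

We use the configuration model \cite{Bol}. Let $n$ be even, give each vertex three \emph{points}, pair the $3n$ points uniformly at random, and regard the pairs as edges. The resulting multigraph is simple with probability bounded away from zero, and given that it is simple it is a uniformly random cubic graph. So it suffices to prove Theorem~\ref{thm:main} for this multigraph. Pairs are exposed one at a time. Given the history, the partner of an unexposed point is uniform among the other unexposed points.

Let $\Gamma$ consist of the unexposed edges, and let $U$ be the current 2-matching, initially without edges. Put
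\[ Y_k=\{v: d_U(v)=0,\ d_\Gamma(v)=k\},\qquad Z_k=\{v: d_U(v)=1,\ d_\Gamma(v)=k\}, \]
and write $Y=Y_3$ and $Z=Z_2$. The same symbols denote the sizes of these sets.

\medskip
\noindent\textbf{Algorithm} \textsc{2greedy}:
\begin{description}
\item[Main step.] Repeat the following while one of $Y_1,Y_2,Z_1,Y$ is nonempty. Pick a random vertex $v$ from the first nonempty set in this list, and a random unexposed point of $v$.

\emph{Selection move:} expose its partner, at vertex $w$ say, and move $vw$ from $\Gamma$ to $U$.

\emph{Deletion move:} if now $d_U(w)=2$ and $w$ still has an unexposed point, expose the partner of that point and discard the edge.

\item[Final step.] What remains of $\Gamma$ is 2-regular on $Z$. Add any maximum matching of it to $U$.
\end{description}
We keep a selected loop in $U$, where it counts as a cycle, whereas \cite{BBBF} discards it. On simple graphs the two versions are the same.

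\section{The Variables}

\subsection{The variables $\z$ and $L$}

Call an unexposed point \emph{urgent} if its vertex is in $Y_1\cup Y_2\cup Z_1$, and let $\z=Y_1+2Y_2+Z_1$ be the number of urgent points. A \emph{loss} is a deletion move in which the exposed partner is urgent. Let $L$ be the number of losses so far, and $L^*$ its final value.

The sum $\sum_v\min\{2,d_U(v)+d_\Gamma(v)\}$ starts at $2n$. During the main steps it falls by one at each loss and is otherwise constant. The final step matches all of $Z$ except one vertex in each odd cycle of $\Gamma$. In the output, each path (possibly a single vertex) contributes $2$ to $\sum_v(2-d_U(v))$ and each cycle contributes $0$. Hence
\begin{equation}\label{eq:paths}
2\cdot\#\{\text{paths of }U\}=L^*+\#\{\text{odd cycles of $\Gamma$ at the final step}\}.
\end{equation}

\subsection{The variables $N,A,R$}

Define
\[ N=3Y+2Z+\z,\qquad A=Y+\z,\qquad R=Y+\z^2 .\]
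Thus $N$ is the number of unexposed points, and the main steps end when $A=0$. Initially $N=3n$ and $A=R=n$.

The following convention makes all main steps alike. If $\z=0$ and $Y>0$, the next step starts from a point of some $v\in Y$. That point is about to be used in $U$, so the other two points of $v$ behave exactly like those of a vertex of $Z$. We therefore \emph{split} $v$ before the step, counting it as one urgent point and one vertex of $Z$. This replaces $(Y,Z,0)$ by $(Y-1,Z+1,1)$ and leaves $N$, $A$ and $R$ unchanged. Every main step now starts from an urgent point. We write $X(i)$ for the value of a variable $X$ after $i$ steps and any ensuing split, and we usually omit $i$.

\section{The expected changes}

\subsection{One step}

Put
\[ x=\z-1,\qquad y=3Y,\qquad \rho=\frac{2Z}{N-3}. \]
The selection move has $N-1=x+y+2Z$ equally likely outcomes. A deletion move follows exactly when it hits $Z$, and has $N-3$ equally likely outcomes. By the \emph{rate} of an event we mean $N-1$ times its conditional probability at the next step. The possibilities are as follows, with $\Delta Y$ and $\Delta\z$ recorded before any split.
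\[
\begin{array}{cc|c|ccccc}
\text{selection hits}&\text{deletion hits}&\text{rate}&\Delta Y&\Delta\z&\Delta N&\Delta A&\Delta R\\ \hline
Y&\text{--}&y&-1&-1&-2&-2&-2\z\\
\text{urgent point}&\text{--}&x&0&-2&-2&-2&-4x\\
Z&Y&\rho y&-1&+1&-4&0&+2\z\\
Z&\text{urgent point}&\rho x&0&-2&-4&-2&-4x\\
Z&Z&\rho(2Z-2)&0&0&-4&0&0
\end{array}
\]
Call a step a \emph{drop} if $\Delta A=-2$. Drops have rate
\[ r=y+(1+\rho)x. \]
The variable $A$ passes through every even value $a\le n$. Let $\tau_a$ be the first time that $A=a$. Every loss is a drop, so $L^*\le L(\tau_2)+1$.

\emph{All estimates for the next step will concern times before $\tau_2$, so we assume $A\ge4$.} Since $A-1=Y+x$ and $1-\rho=(x+y-2)/(N-3)$, we have
\begin{equation}\label{eq:basic}
\frac YN\le1-\rho\le\frac{x+y}{N-1},\qquad A-1\le r\le3(A-1),\qquad A\le R\le x^2+2A .
\end{equation}
In particular $0\le\rho\le1$. For a variable $X$, let $\D X=(N-1)\,\E[\Delta X\mid\text{history}]$. Thus $X$ is a supermartingale as long as $\D X\le0$. The table gives
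\[ \D L=\rho x,\qquad \D A=-2r,\qquad \D N\le-4(N-1)+2r, \]
and the identity on which the proof rests:
\begin{equation}\label{eq:R}
\D R=-2(1-\rho)y\z-4(1+\rho)x^2 .
\end{equation}

\subsection{Why $n^{1/5}$?}

This paragraph is motivation only. As vertices leave $Y$, the variable $\z$ takes steps $\pm1$ with a downward bias of order $1-\rho$, which is of order $(A/n)^{1/3}$. So $\z$ should have order $(n/A)^{1/3}$ until $A\approx n^{2/5}$. From then on the bias is too weak to matter, and $\z$ should have order $\sqrt A$. A drop is a loss with probability of order $\z/A$, and $\sum_a a^{-1}\min\{(n/a)^{1/3},\sqrt a\}=\Theta(n^{1/5})$.

\subsection{Downward drift of $R$}

We shall divide variables by powers of $\Ah=A+3$. Suppose that $X\ge0$ does not increase at drops, and that $\gamma\in\{2/3,4/3\}$. Then
\begin{equation}\label{eq:product}
\D\big(X\Ah^{-\gamma}\big)\le\Ah^{-\gamma}\Big(\D X+\frac{2\gamma r}{A}X\Big).
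\end{equation}
Indeed, $\Ah^{-\gamma}$ changes only at a drop, when it is multiplied by $\big(\frac{A+3}{A+1}\big)^\gamma$. This factor is at most $1+2\gamma/A$, because $\big(\frac{A+3}{A+1}\big)^{2/3}\le1+\frac4{3(A+1)}$ and $\big(1+\frac4{3(A+1)}\big)^2\le1+\frac8{3A}$.

\begin{lemma}\label{lem:F}
The variable $F=R\Ah^{-4/3}-9\Ah^{-1/3}$ satisfies
\[ \D F\le-\frac{xA^2}{4N\Ah^{4/3}} .\]
Consequently $\E R(\tau_a)\le9(a+3)$ for every even $a$ with $2\le a\le n$.
\end{lemma}

\begin{proof}
We have $2r=(1+\rho)(y+2x)+(1-\rho)y$ and $y+2x\le3A-x$. Together with $R\le x^2+2A$ and $x\le A$, this gives
\[ \frac{8r}{3A}R\le6r+\frac{4x^2}{3A}\cdot2r\le6r+4(1+\rho)x^2-\frac{x^3}{A}+\frac43(1-\rho)yx .\]
Add \eqref{eq:R}, and use $1-\rho\ge Y/N$, $A\le N$ and $Y+x\ge3A/4$:
\[ \D R+\frac{8r}{3A}R\le6r-\frac23(1-\rho)yx-\frac{x^3}{A}\le6r-\frac{x(Y^2+x^2)}{N}\le6r-\frac{xA^2}{4N}. \]
Now apply \eqref{eq:product} with $X=R$ and $\gamma=4/3$. The term $6r$ is canceled, since $\D(\Ah^{-1/3})\ge\frac23r\Ah^{-4/3}$ by convexity. This proves the bound on $\D F$. Optional stopping gives $\E F(\tau_a)\le F(0)<0$, which is the second claim.
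\end{proof}

\section{The stopping time $T$}

Fix $K\ge1$. From now on $n$ is large in terms of $K$, and the constants in $O(\cdot)$ are absolute. Let $T$ be the first time, up to $\tau_2$, at which
\begin{equation}\label{eq:T}
K^{-1}n^{1/3}Y^{2/3}\le N\le Kn^{1/3}\Ah^{2/3}
\end{equation}
fails. Put $T=\infty$ if there is no such time.

\begin{lemma}\label{lem:T}
$\P[T<\infty]\le7/K$.
\end{lemma}

\begin{proof}
Let $W=N+3A$. Using $r\le3(A-1)$ and $A\le N$, we get
\[ \frac{4r}{3A}W=\frac{4rN}{3A}+4r\le4(N-1)+4r\le-\D W .\]
By \eqref{eq:product}, $W\Ah^{-2/3}$ is a nonnegative supermartingale. It starts below $6n^{1/3}$, so the upper bound in \eqref{eq:T} ever fails with probability at most $6/K$.

For the lower bound, look at one exposure at a time. It lowers $N$ by $2$, and it lowers $Y$ by $1$ with probability $3Y/(N-1)$. Splits only decrease $Y$. As $1-\frac3{N-1}\le(1-\frac2N)^{3/2}$, the variable $YN^{-3/2}$ is a nonnegative supermartingale. It starts below $n^{-1/2}$, so it ever exceeds $K^{3/2}n^{-1/2}$ with probability at most $1/K$.
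\end{proof}

\section{Upper bound on the number of components}

\begin{lemma}\label{lem:upper}
$\P[L^*>K^2n^{1/5}]=O(1/K)$.
\end{lemma}

\begin{proof}
Let $a$ be an even integer with $a\sim n^{2/5}$. We count the losses before and after $\tau_a$ separately.

Before $T$, Lemma~\ref{lem:F}, \eqref{eq:T} and $A\ge\Ah/2$ give $\D F\le-x/(16Kn^{1/3})$. Since $\D L\le x$, the variable $L+16Kn^{1/3}F$ is a supermartingale until $T$. Its initial value is negative, and $F\ge-9a^{-1/3}$ up to time $\tau_a$. Therefore
\[ \E L(\tau_a\wedge T)\le144Kn^{1/3}a^{-1/3}=O(Kn^{1/5}). \]

For the later losses put $Q=R+A\le x^2+3A$. By \eqref{eq:R} and $r\ge3A/4$, we have $\D Q\le-4x^2-2r\le-Q/2$. By concavity,
\[ \D\sqrt Q\le\frac{\D Q}{2\sqrt Q}\le-\frac{\sqrt Q}4\le-\frac x4 .\]
So $L+4\sqrt Q$ is a supermartingale, and Lemma~\ref{lem:F} gives
\[ \E[L(\tau_2)-L(\tau_a)]\le4\,\E\sqrt{Q(\tau_a)}\le4\sqrt{10(a+3)}=O(n^{1/5}). \]
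On the event $T=\infty$, then, $L^*$ is bounded by a nonnegative variable with mean $O(Kn^{1/5})$. Markov's inequality and Lemma~\ref{lem:T} finish the proof.
\end{proof}

It remains to check that cycles are negligible.

\begin{lemma}\label{lem:cycles}
W.h.p.\ $\Gamma$ has $O(\log n)$ cycles at the final step, and the output $U$ has at most $\log^3n$ cycles, whichever maximum matching is used.
\end{lemma}

\begin{proof}
Suppose that pairs are exposed one at a time, and that before each exposure at most two possible partners are marked. The number $H$ of exposures that hit a marked point satisfies
\begin{equation}\label{eq:H}
\E\,2^H\le\prod_{j=1}^{3n/2}\Big(1+\frac2{2j-1}\Big)=3n+1 .
\end{equation}
Expose the final $\Gamma$ by walking around its cycles in turn, marking the point that would close the current cycle. By \eqref{eq:H}, w.h.p.\ there are at most $k=\lceil2\log_2n\rceil$ cycles.

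Next, fix a list of at most $k$ points and perform the final step as follows. From each listed point that is still unexposed, walk around its cycle, adding to $U$ every non-loop edge that is disjoint from the edges already added in this step. If $\Gamma$ has at most $k$ cycles, every maximum matching arises from some list: begin each cycle other than a loop with a matching edge, and on an odd cycle begin next to the unmatched vertex and walk away from it.

At any stage, an edge added to $U$ from a vertex $v$ closes a cycle only if it goes to the other end of the path of $U$ containing $v$. That end offers at most two partners, which we mark. There are at most $(3n+1)^k$ lists. So by \eqref{eq:H}, the probability that some list yields more than $\log^3n$ cycles is at most $(3n+1)^{k+1}2^{-\log^3n}=o(1)$.
\end{proof}

\section{Lower bound on the number of components}

The variable $R$ has to travel from $n$ to nearly $0$. We show that, once it is of order $n^{2/5}$, its drift and its variance are both controlled by the rate of losses. It is therefore unlikely to complete the journey with few losses.

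\begin{lemma}\label{lem:lower}
$\P[L^*<n^{1/5}/K^2]=O(1/K)$.
\end{lemma}

\begin{proof}
Let $s=n^{2/5}$ and $\ell=\lceil n^{1/5}/K^2\rceil$, and let $a$ be an even integer with $a\sim n^{3/10}$. Let $\sigma$ be the minimum of $\tau_a$, $T$ and the first time that $L=\ell$. Put
\[ f(u)=\max\{1-u/s,\,0\}^2 .\]
We claim that before $\sigma$,
\begin{equation}\label{eq:f}
\D f(R)\le O(Ks^{-1/2})\Big(\rho x+\frac rs\,\mathbf 1_{A\le2s}\Big).
\end{equation}
A step changes $R$ by at most $4\sqrt R$. So if $R>2s$, then $f(R)$ remains $0$ and the claim holds.

Suppose that $R\le2s$. Then $A\le2s$, $y\le6s$ and $\z\le\sqrt{2s}$. Since $A>a$ and $\sqrt s=o(a)$, we also have $x\le Y$. Hence \eqref{eq:basic} and \eqref{eq:T} give
\[ 1-\rho\le\frac{5Y}N\le5K(Y/n)^{1/3}\le7Ks^{-1/2}, \]
and in particular $\rho\ge1/2$. On $[0,\infty)$ we have $|f'|\le2/s$, and $f'$ is Lipschitz with constant $2/s^2$. Taylor's theorem, \eqref{eq:R} and the table therefore give
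\[ \D f(R)\le\frac2s\big(2(1-\rho)y\z+8x^2\big)+\frac1{s^2}\big(8y\z^2+32x^3\big)\le O(Ks^{-1/2})\Big(x+\frac{y\z}s\Big). \]
As $y\z=yx+y\le6sx+r$ and $x\le2\rho x$, this proves \eqref{eq:f}.

Recall that $\rho x$ is the rate of losses and $r$ is the rate of drops. Up to time $\sigma$ there are at most $\ell$ losses, and at most $s$ drops from states with $A\le2s$. Also $f(R(0))=0$. Dividing \eqref{eq:f} by $N-1$, summing over the steps before $\sigma$ and taking expectations, we obtain
\[ \E f(R(\sigma))\le O(Ks^{-1/2})(\ell+1)=O(1/K). \]
If $L^*<\ell$, $T=\infty$ and $R(\tau_a)\le s/2$, then $\sigma=\tau_a$ and $f(R(\sigma))\ge1/4$. So Markov's inequality and Lemmas~\ref{lem:F} and~\ref{lem:T} give
\[ \P[L^*<\ell]\le4\,\E f(R(\sigma))+\frac7K+\frac{18(a+3)}s=O(1/K).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:paths} and Lemma~\ref{lem:cycles}, w.h.p.\ $\kappa(U)=L^*/2+O(\log^3n)$. Since $K$ can be any constant, the theorem follows from Lemmas~\ref{lem:upper} and~\ref{lem:lower}.
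\end{proof}

\end{document}
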